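\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cc}{\mathbf c}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Finite Loewner Energy Perturbations of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functions of finite Loewner energy form the Cameron--Martin space of the driving function of SLE$_\kappa$. We show that they act on SLE$_\kappa$ path by path if and only if $\kappa<4$. In that range, almost surely, $\sqrt\kappa B+h$ generates a simple curve for every $h$ of finite energy, and the curve is a H\"older function of $h$. For every $\kappa\ge4$, almost surely, the functions $h$ for which $\sqrt\kappa B+h$ generates no curve are dense.

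The first result comes from a deterministic estimate, which also applies to all continuous martingales whose bracket grows at rate at most $\kappa<4$. The second shows that no existence criterion that is invariant under finite energy translations, as those of rough path theory are, can cover SLE$_\kappa$ for $\kappa\ge4$.
\end{abstract}

\section{Introduction}

\subsection*{Background on Loewner energy}
A continuous real function $U$ determines conformal maps $g_t:\HH\setminus K_t\to\HH$ through Loewner's equation
\[\partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z.\]
We say that $U$ \emph{generates a curve} if there is a continuous $\gamma:[0,1]\to\overline\HH$ such that $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for every $t\le1$. This holds almost surely for $U=\sqrt\kappa B$, where $B$ is a Brownian motion \cite{RS,LSW}. It also holds when the H\"older-$1/2$ norm of $U$ is less than $4$ \cite{MR,Lind}, and when the \emph{Loewner energy}
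\[I(U)=\frac12\int_0^1\dot U_t^2\,dt\]
is finite \cite{FS,W1}. Wang \cite{W2} identified this energy with the Dirichlet energy of the log-derivative of a uniformizing map and with the universal Liouville action. Finite energy loops are therefore the Weil--Petersson quasicircles.

The energy was introduced because of SLE: the Hilbert space $\cH$ of finite energy functions with $h_0=0$ is the Cameron--Martin space of $B$. For fixed $h\in\cH$ and $\kappa>0$, the function $\sqrt\kappa B+h$ thus generates a curve outside a null set, but this null set depends on $h$. For stochastic differential equations with smooth bounded coefficients, one null set serves for all $h$ and the solution is continuous in $h$. This is a basic feature of rough path theory \cite{FV}.

Friz and Shekhar \cite{FS} looked for a similarly robust theory of Loewner's equation. For $\kappa<2$ they bounded the derivative of $g_t^{-1}$ by the exponential of a F\"ollmer integral, and deduced that a curve exists for a deterministic or suitably adapted drift. Semimartingale driving functions were studied further in \cite{MSY}, and perturbations of the parameter $\kappa$ in \cite{JRW,FTY}. To our knowledge it was not known, for any $\kappa>0$, whether the curve survives all finite energy perturbations at once.

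\subsection*{The threshold}
\begin{thm}\label{main}
Let $\kappa\ge0$.
\begin{enumerate}[(i)]
\item If $\kappa<4$, then almost surely $\sqrt\kappa B+h$ generates a simple curve $\gamma^h$ for every $h\in\cH$. On sets of bounded energy, $h\mapsto\gamma^h$ is H\"older continuous for the uniform norms.
\item If $\kappa\ge4$, then almost surely the set of $h\in\cH$ for which $\sqrt\kappa B+h$ does not generate a curve is dense in $\cH$.
\end{enumerate}
\end{thm}

Part (ii) includes $\kappa=4$, where SLE is simple, and all the space-filling values. It is an obstruction to a pathwise theory. Suppose that every element of a class $\mathcal C$ generates a curve and that $\mathcal C+\cH\subset\mathcal C$. Then $\sqrt\kappa B\notin\mathcal C$ almost surely, for each $\kappa\ge4$. Conditions such as having a given quadratic variation, or a finite rough path norm, define classes with this invariance.

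\subsection*{A pathwise criterion}
Below the threshold a pathwise theory does exist, and it involves only the motion of real points. Let $Q=[s,t]$. A \emph{real orbit} of $U$ on $Q$ is a continuous, nowhere vanishing real solution of $dX=2\,du/X-dU$ on $Q$. Put
\[\omega_U(Q)=\frac{\osc_QU}{\sqrt{|Q|}},\qquad
\zeta_U(Q)=\frac{\inf\{|X_t|:X\text{ is a real orbit on }Q\}}{\sqrt{|Q|}}.\]
If a simple slit grows during $Q$, its two sides are mapped onto two intervals, and $\sqrt{|Q|}\,\zeta_U(Q)$ is the length of the shorter one.

A continuous process $U$, adapted to a filtration $(\cF_s)$, is called \emph{$(p,K)$-tame} if for all $s\ge0$ and $r>0$,
\begin{equation}\label{tame}
\E\Big[e^{\omega_U([s,s+r])^2/K}\,\Big|\,\cF_s\Big]\le K,\qquad
\E\Big[\frac1r\int_r^{2r}\zeta_U([s,s+v])^{-p}\,dv\,\Big|\,\cF_s\Big]\le K.
\end{equation}
We measure perturbations by
\[\cV_\varepsilon(h)=\sup\sum_k\big(\omega_h(Q_k)-\varepsilon\big)_+,\]
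the supremum being over finite families of non-overlapping intervals. Since $\omega_h(Q)^2\le\int_Q\dot h^2$, we have $\cV_\varepsilon(h)\le I(h)/(2\varepsilon)$. Also $\cV_\varepsilon(h)=0$ when the H\"older-$1/2$ norm of $h$ is at most $\varepsilon$.

\begin{thm}\label{crit}
Given $p>2$ and $K\ge1$, there are $\beta,\varepsilon,C>0$ and an explicit Borel functional $\cZ$ on continuous functions, with values in $[0,\infty]$, such that the following hold.
\begin{enumerate}[(i)]
\item If $\cZ(U)$ and $\cV_\varepsilon(h)$ are finite, then $V=U+h$ generates a simple curve, and for $t,y\in(0,1]$,
\[|(g_t^{-1})'(V_t+iy)|\le C\,(1+\cZ(U))\,e^{C\cV_\varepsilon(h)}\,y^{\beta-1}.\]
When $\cZ(U)+\cV_\varepsilon(h)$ stays bounded, the curve is a locally H\"older function of $V$ for the uniform norms.
\item Every $(p,K)$-tame process satisfies $\E\,\cZ(U)\le C$.
\end{enumerate}
\end{thm}

\begin{cor}\label{mart}
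Let $U$ be a continuous local martingale with $d\langle U\rangle_t\le\kappa\,dt$ for some $\kappa<4$, or a deterministic function of H\"older-$1/2$ norm less than $4$. Then $U$ is $(p,K)$-tame for some $p>2$ and some $K$. In particular, almost surely $U+h$ generates a simple curve for every $h\in\cH$, and for every $h$ of sufficiently small H\"older-$1/2$ norm.
\end{cor}

Here $h$ may depend on the whole path $U$, and no moment assumption is made on it. Theorem~\ref{main}(i) is a special case. The process $2B$ is tame for every $p<2$, so Theorem~\ref{main}(ii) shows that the exponent $2$ cannot be lowered.

\subsection*{Relation to the Weil--Petersson class}
By \cite{W2}, adding a finite energy function to the zero driving function produces the same curves as a quasiconformal deformation of Weil--Petersson class. Both operations make sense for SLE. For $\kappa<4$ the second one is governed by a Cameron--Martin theorem for the welding homeomorphism \cite{FanSung,Fan}. A quasiconformal map sends curves to curves whatever the value of $\kappa$. Theorem~\ref{main} says that the first operation does so exactly when $\kappa<4$.

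\medskip
Let us say where the tools come from. The passage from derivative bounds to curves is that of Rohde and Schramm \cite{RS}. Bounding a supremum by an integral functional is in the spirit of \cite{GRR}, and \eqref{tame} resembles the conditional crossing bounds of \cite{KS}. For $\kappa\ge4$ we use a change of measure and a truncated second moment, as in the theory of multiplicative chaos \cite{Ber}.

The paper is organized as follows. Section~\ref{prelim} collects elementary facts. Sections~\ref{det} and~\ref{prob} prove the two halves of Theorem~\ref{crit}, and Corollary~\ref{mart}. Sections~\ref{tools} and~\ref{constr} prove Theorem~\ref{main}(ii). Section~\ref{informal} contains heuristics and questions.

\section{Preliminaries and notation}\label{prelim}

Driving functions are defined on $[0,\infty)$. A perturbation $h$ is continuous, and constant after time $1$. The letters $c,C$ denote positive constants that may change from line to line.

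For a driving function $V$ and $0\le s\le t$, put $f_{s,t}(z)=g_s(g_t^{-1}(z+V_t))-V_s$. Fix $t$ and $y>0$. The path $Z_u=X_u+iY_u=f_{u,t}(iy)$ solves $dZ=2\,du/Z-dV$ with $Z_t=iy$. The drift of $X$ has the sign of $X$, and $-4\le dY^2/du\le0$. Hence for $u\le v\le t$,
\begin{equation}\label{basic}
Y_v^2\le Y_u^2\le Y_v^2+4(v-u),\qquad |X_u|\le|X_v|+\osc_{[u,v]}V.
\end{equation}
Differentiating the equation with respect to the starting point gives
\begin{equation}\label{gain}
y\,|f_{s,t}'(iy)|=Y_s\,e^{-G},\qquad G=\int_s^t\frac{4Y_u^2}{|Z_u|^4}\,du .
\end{equation}

\begin{theorem}[{\cite[Thm.~4.1]{RS}}]\label{RS}
If $\gamma(t)=\lim_{y\downarrow0}g_t^{-1}(V_t+iy)$ exists and is continuous in $t$, then $V$ generates $\gamma$, and each $g_t^{-1}$ extends continuously to $\overline\HH$.
\end{theorem}

We also use the following standard fact, see \cite[Ch.~4 and 6]{La}. If $V$ generates $\gamma$ and $x>V_0$, then the lifetime $T_x$ of the orbit $g_t(x)-V_t$ is the first time at which $\gamma$ visits $[x,\infty)$.

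\begin{lem}\label{lip}
For continuous $U$ and $k$, we have $|\zeta_{U+k}(Q)-\zeta_U(Q)|\le\omega_k(Q)$.
\end{lem}
\begin{proof}
Let $X$ be a real orbit of $U+k$ on $Q=[s,t]$, say a positive one, and let $\delta>0$. Solve the equation for $U$ backwards from $\tilde X_t=X_t+\osc_Qk+\delta$. As long as $\tilde X\ge X$, the function $\tilde X-X-k$ is non-increasing in time, so that $\tilde X_u-X_u\ge\delta$. Hence $\tilde X$ is a real orbit on all of $Q$. This gives one inequality, and the other follows by symmetry.
\end{proof}

\begin{lem}\label{stab}
If $\|V-\tilde V\|_\infty\le\delta$ and $t,y\le1$, then
$|g_t^{-1}(V_t+iy)-\tilde g_t^{-1}(\tilde V_t+iy)|\le5\delta/y$.
\end{lem}
\begin{proof}
The function $D=(Z+V)-(\tilde Z+\tilde V)$ satisfies $|D_t|\le\delta$ and $|\dot D|\le(|D|+\delta)(|Z|^{-2}+|\tilde Z|^{-2})$. Moreover $\int_0^t2|Z|^{-2}du=\log(Y_0/y)\le\log(\sqrt5/y)$, and likewise for $\tilde Z$. Gronwall's lemma concludes.
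\end{proof}

\section{The deterministic estimate}\label{det}

Fix $q>2$, $\eta\in(0,1)$, $L\ge120$ and $\lambda\ge4$. They will be chosen in Section~\ref{prob}, and constants in the present section may depend on them. Put
\[N=\sqrt L,\qquad\varepsilon=\frac1{L+5},\qquad\phi(x)=(N+4+2x)^{-4},\qquad\cV=\cV_\varepsilon.\]

A \emph{cascade} is a sequence $\cc=(Q_m,\dots,Q_0)$, $m\ge0$, of adjacent subintervals of $[0,2]$, listed from left to right, such that $L^2\le|Q_j|/|Q_{j-1}|\le2L^2$. Write $R(\cc)=|Q_m|$ and $r(\cc)=|Q_0|$. We give the set of cascades the measure
\[d\cc=\frac{du}{r(\cc)}\prod_{j=0}^m\frac{d|Q_j|}{|Q_j|},\]
summed over $m$, where $u$ is the left endpoint of the cascade. Using the right endpoint instead gives the same measure. The \emph{weight} of $\cc$ is
\[w(\cc)=e^{5qN-\lambda\phi(\omega_U(Q_0))}\prod_{j=0}^me^{q(5\omega_U(Q_j)+2)}\prod_{j=1}^m\big(L\zeta_U(Q_j)\big)^{-q}.\]

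A \emph{chain} is a sequence $\cc_1,\dots,\cc_n$ of non-overlapping cascades, listed from left to right, with the following property: for $i\ge2$, both $r(\cc_{i-1})$ and the distance from $\cc_{i-1}$ to $\cc_i$ are at most $L^3R(\cc_i)$. We define
\[\cZ(U)=\sum_{n\ge1}\int_{\text{chains}}R(\cc_1)^2\,r(\cc_n)^{-\eta}\prod_{i=1}^nw(\cc_i)\,d\cc_i.\]
By Lemma~\ref{lip} and scaling, $\zeta_U(Q)$ is continuous in $(U,Q)$. So $\cZ$ is Borel.

\begin{prop}\label{detprop}
Suppose that $\cZ(U)$ and $\cV(h)$ are finite. Let $V=U+h$ and $\beta=2\eta/\lambda$.
\begin{enumerate}[(i)]
\item For $0\le s\le t\le1$ and $y\le1$, we have $y|f_{s,t}'(iy)|\le C(1+\cZ(U))e^{C\cV(h)}y^\beta$.
\item No real orbit of $V$ on an interval $[s,t)$, $t\le1$, tends to $0$ at time $t$.
\end{enumerate}
\end{prop}

\begin{proof}
We will attach to the path $Z$ a set of chains that has large measure and on which the weights are large.

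\medskip\noindent\emph{Step 1: returns to a cone.}
Let $c_0=t$, and write $y_i=Y_{c_i}$. If $c_i-s<y_i^2$, we stop and set $n=i$. Otherwise let $c_{i+1}$ be the last time in $[s,c_i-y_i^2]$ at which $|X|\le NY$, and let $c_{i+1}=s$ if there is no such time. Put $\Delta_i=c_i-c_{i+1}$. For $i<n$ we have
\begin{equation}\label{cone}
|X_{c_i}|\le Ny_i,\qquad\Delta_i\ge y_i^2,\qquad y_{i+1}^2\le5\Delta_i,
\end{equation}
and $|X|>NY$ on $(c_{i+1},c_i-y_i^2]$. Moreover $Y_s^2\le5y_n^2$. If $n=0$, then (i) follows from \eqref{gain}, so assume that $n\ge1$.

\medskip\noindent\emph{Step 2: a random chain.}
For each $i<n$ we choose a cascade at random, independently. The right endpoint of $Q_0$ is uniform in $[c_i,c_i+y_i^2/20]$.

If $\Delta_i<4y_i^2$, the left endpoint of $Q_0$ is uniform in $[c_i-y_i^2/2,c_i-y_i^2/4]$, and $m=0$.

If $\Delta_i\ge4y_i^2$, it is uniform in $[c_i-2y_i^2,c_i-y_i^2]$. We then add intervals on the left, one at a time, with $\log|Q_j|$ uniform in its allowed range. We stop as soon as the longest allowed interval would extend to the left of $c_i-\Delta_i/2$.

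In both cases $|Q_0|\le3y_i^2$, the cascade lies to the right of $c_i-\Delta_i/2$, and $\Delta_i\le8L^2R(\cc)$. Its law has density at most $720(\log2)^{-m}$ with respect to $d\cc$. By \eqref{cone}, the cascade attached to $i+1$ ends before $c_{i+1}+\Delta_i/4$, and its smallest interval has length at most $15\Delta_i$. So the $n$ cascades, read from left to right, form a chain. It satisfies
\begin{equation}\label{ends}
R(\cc_1)\ge\frac{Y_s^2}{200L^2},\qquad r(\cc_n)\le3y^2.
\end{equation}

\medskip\noindent\emph{Step 3: the weights.}
Consider the cascade attached to $i$, and put $d_j=(\omega_h(Q_j)-\varepsilon)_+$. For $j\ge1$ let $b_j$ be the right endpoint of $Q_j$, and let $\xi_j=|X_{b_j}|/|Q_{j-1}|^{1/2}$. By \eqref{basic} and \eqref{cone},
\[\xi_j\le NL^{1-j}+\sum_{k<j}L^{k+1-j}\omega_V(Q_k),\qquad\text{so}\qquad\sum_{j=1}^m\xi_j\le2N+2\sum_{k=0}^m\omega_V(Q_k).\]
On $Q_j$, $j\ge1$, the function $X$ does not vanish. It is a real orbit of $V+k$, where
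\[\dot k=\frac2X-\frac{2X}{|Z|^2}=\frac{Y^2}{X^2}\cdot\frac{2X}{|Z|^2}.\]
We have $Y^2/X^2\le1/L$ there, and the equation for $X$ gives $\int_{Q_j}2|X||Z|^{-2}\le|X_{b_j}|+\osc_{Q_j}V$. Lemma~\ref{lip} therefore yields
\[L\zeta_U(Q_j)\le2\xi_j+L\omega_h(Q_j)+\omega_V(Q_j).\]
Using $x\le e^x$, $\omega_V\le\omega_U+\omega_h$ and $(L+5)\varepsilon=1$, we obtain
\begin{equation}\label{prod}
\prod_{j=1}^mL\zeta_U(Q_j)\le\exp\Big(4N+\sum_{j=0}^m\big(5\omega_U(Q_j)+1+(L+5)d_j\big)\Big).
\end{equation}

Next let $G_i$ be the contribution of $[c_i-y_i^2/4,c_i]\subset Q_0$ to the integral $G$. On this interval $Y\ge y_i$ and $|Z|\le y_i(N+2+2\omega_V(Q_0))$. Since $\phi$ is decreasing and $1$-Lipschitz,
\[G_i\ge\phi(\omega_U(Q_0)+d_0)\ge\phi(\omega_U(Q_0))-d_0.\]
As $e^{qN}\ge720$ and $e^q\ge1/\log2$, this and \eqref{prod} give
\begin{equation}\label{wlow}
w(\cc)\ge720(\log2)^{-m}\exp\Big(-\lambda G_i-C\sum_jd_j\Big).
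\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The intervals of the chain do not overlap. So the $d_j$ of all cascades add up to at most $\cV(h)$, and the $G_i$ to at most $G$. The prefactor in \eqref{wlow} dominates the density of the random cascade. Integrating over the random chain and using \eqref{ends}, we get
\[\cZ(U)\ge c\,Y_s^4\,y^{-2\eta}\,e^{-\lambda G-C\cV(h)}.\]
Since $Y_s\le\sqrt5$ and $\lambda\ge4$, it follows that $(Y_se^{-G})^\lambda\le C\cZ(U)e^{C\cV(h)}y^{2\eta}$. By \eqref{gain}, this proves (i).

For (ii), let $X$ be such an orbit. Choose a single cascade as in Step 2, with $c_0=t$, $\Delta_0=t-s$ and an arbitrary small $y_0$. The proof of \eqref{prod} applies with $k=0$. Using $\phi\le1$, we find $\cZ(U)\ge c(t-s)^2y_0^{-2\eta}e^{-C\cV(h)}$. This is absurd when $y_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}(i)]
By Proposition~\ref{detprop}(i), $f_{s,t}(iy)$ converges as $y\downarrow0$, uniformly in $0\le s\le t\le1$, with error $O(y^\beta)$. Call the limit $\Gamma(s,t)$. By Theorem~\ref{RS}, $V$ generates a curve $\gamma$, and $\gamma(t)=g_s^{-1}(V_s+\Gamma(s,t))$ for $s\le t$. If two such driving functions are at distance $\delta\le1$, Lemma~\ref{stab} with $y=\delta^{1/(1+\beta)}$ shows that their curves are at distance $O(\delta^{\beta/(1+\beta)})$. The constant depends only on a bound for $\cZ$ and $\cV$.

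Suppose that $\Gamma(s,t)$ is real for some $s<t$. By \eqref{basic}, $u\mapsto\Gamma(u,t)$ is real on $[s,t]$. It vanishes at $t$, and it is a real orbit of $V$ wherever it does not vanish. By Proposition~\ref{detprop}(ii) it vanishes identically. Then $\gamma(u)=\gamma(t)$ for all $u\in[s,t]$, which is impossible because the hulls grow strictly. Hence $\gamma(t)\in\HH\setminus K_s$ whenever $s<t$, and $\gamma$ is simple.
\end{proof}

\section{Tame driving functions}\label{prob}

\begin{proof}[Proof of Theorem~\ref{crit}(ii)]
Choose $q\in(2,p)$ and $\eta\in(0,1)$ with $2+2\eta<q$. By \eqref{tame} and H\"older's inequality there is $C_0$, independent of $L$, such that
\[\E\Big[\int_r^{2r}e^{q(5\omega_U([u,u+v])+2)}\,\zeta_U([u,u+v])^{-q}\,\frac{dv}v\,\Big|\,\cF_u\Big]\le C_0\]
for all $u$ and $r$. Fix $L\ge120$ with $C_0L^{-q}(2L^2)^{1+\eta}\le1/2$. The first condition in \eqref{tame} gives uniform integrability. So, for $\omega=\omega_U([u,u+v])$,
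\[\E\big[e^{5qN+q(5\omega+2)-\lambda\phi(\omega)}\,\big|\,\cF_u\big]\le\delta(\lambda),\]
where $\delta(\lambda)\to0$ as $\lambda\to\infty$, uniformly in $u$ and $v$.

Consider the cascades with a given left endpoint $u$ and with $R\in[\rho,2\rho]$. Given the lengths of the intervals to its left, each $|Q_j|$ ranges over an interval of the form $[r,2r]$. We integrate from right to left, conditioning each time on the past at the left endpoint. Since $R/r\le(2L^2)^m$, we get
\begin{equation}\label{onecascade}
\E\Big[\sum_m\int w(\cc)\Big(\frac Rr\Big)^{1+\eta}\prod_j\frac{d|Q_j|}{|Q_j|}\,\Big|\,\cF_u\Big]\le\delta(\lambda)\sum_m2^{-m}=2\delta(\lambda).
\end{equation}

For a chain, write $R_i=R(\cc_i)$ and $r_i=r(\cc_i)$. Then
\[R_1^2\,r_n^{-\eta}=R_1^{2-\eta}\prod_{i=1}^n\Big(\frac{R_i}{r_i}\Big)^\eta\prod_{i=2}^n\Big(\frac{r_{i-1}}{R_i}\Big)^\eta,
\qquad d\cc=\frac Rr\cdot\frac{du}R\prod_j\frac{d|Q_j|}{|Q_j|}.\]
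We integrate out $\cc_n,\dots,\cc_2$ in this order. Given $\cc_{i-1}$, we apply \eqref{onecascade} for each dyadic $\rho\ge r_{i-1}/(2L^3)$. The integral of $du/\rho$ over the allowed left endpoints is at most $2L^3$, and the factors $(r_{i-1}/\rho)^\eta$ have a bounded sum. So each of these cascades contributes at most $C(L,\eta)\delta(\lambda)$, which is at most $1/2$ once $\lambda\ge4$ is large enough. The first cascade contributes at most $C\sum_{\rho\le2}\rho^{1-\eta}<\infty$, the sum being over dyadic $\rho$. Summing over $n$ gives $\E\,\cZ(U)\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mart}]
Let $U$ be a martingale as in the statement. The first condition in \eqref{tame} follows from the exponential martingale inequality. For the second, by conditioning and scaling we may take $s=0$ and $r=1$.

Choose $k>0$ with $(k+1)\kappa<4$, and put $p=k+2$. Let $X$ be the orbit started from $x>0$. By It\^o's formula,
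\[X_t^{-k}+c\int_0^tX_u^{-p}\,du,\qquad c=k\Big(2-\frac{(k+1)\kappa}2\Big)>0,\]
is a nonnegative local supermartingale. Hence $X$ never reaches $0$, and $F(t)=\E X_t^{-k}$ is non-increasing. By Jensen's inequality, $\frac{ct}2F(t)^{p/k}\le F(t/2)$. The finite number $F^*=\sup_{t\le1}t^{k/2}F(t)$ therefore satisfies $(F^*)^{p/k}\le CF^*$, so it is bounded independently of $x$. It follows that
\[\E\int_1^2X_u^{-p}\,du\le F(1)/c\le C.\]
Let $x\downarrow0$, and argue in the same way for negative orbits. This gives the second condition.

The functions on $[0,1]$ that vanish at $0$ and have H\"older-$1/2$ norm at most $\sigma<4$ form a compact set. Each of them generates a simple slit \cite{Lind}, so that $\zeta([0,1])>0$. By Lemma~\ref{lip} and scaling, $\zeta$ is bounded below on all intervals. Since $\omega\le\sigma$, the conditions \eqref{tame} hold for every $p$.
\end{proof}

\section{Controlled orbits}\label{tools}

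From now on $\kappa\ge4$. We divide space by $\sqrt\kappa$, so that the equation becomes
\[\partial_tg_t=\frac a{g_t-U_t},\qquad U=B+h,\qquad a=\frac2\kappa\in(0,\tfrac12].\]
This changes energies only by a constant factor. For the orbit $X_t=g_t(x)-U_t$ of a point $x>0$, define the \emph{intrinsic time} and the \emph{height} by
\[\sigma_t=\int_0^t\frac{du}{X_u^2},\qquad J=\log X+a\sigma=\log\frac{X_t}{g_t'(x)}.\]
From here on the letter $s$ denotes intrinsic time. We first give a deterministic condition on $J$ that excludes a curve.

\begin{lem}\label{cert}
Let $U$ be continuous, and suppose that $T=T_x<\infty$ and $\sigma_T=\infty$. If
\[\liminf_{s\to\infty}J_s=-\infty\qquad\text{and}\qquad\int_0^\infty\min(1,e^{-J_s})\,ds<\infty,\]
then the hulls up to time $T$ are not generated by a curve.
\end{lem}
\begin{proof}
Let $X'$ be the orbit of $x'>x$, and put $D=(X'-X)e^{a\sigma}$. Then
\[\frac d{ds}\log D=a\,\frac{X'-X}{X'}\le a\min(1,De^{-J}).\]
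If $x'-x$ is small enough, the second assumption shows that $D\le1$ for all $s$. Hence $X'-X\to0$ as $t\uparrow T$, and $T_{x'}=T$.

Suppose that a curve $\gamma$ exists. For $t<T$, the map $g_t$ extends by reflection to a univalent map on the disc of center $x$ and radius $\operatorname{dist}(x,\gamma[0,t])$, where it omits the value $U_t$. By Koebe's theorem this radius is at most $4e^J$. The first assumption gives $x\in\gamma[0,T]$. Since $\gamma$ does not visit $[x,\infty)$ before time $T$, we have $\gamma(T)=x$. Then $T_{x'}>T$, a contradiction.
\end{proof}

Both conditions are unchanged if a constant is added to $J$.

A positive solution of $dX=(a-\xi_t)\,dt/X-dB$ is an orbit of $B+h$, where
\[\dot h=\xi/X,\qquad I(h)=\tfrac12\int\xi^2\,ds.\]
We call $\xi$ the \emph{control}. It will be nonnegative, and it need not be adapted. We will select it from one-parameter families of the following kind.

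Let $\chi$ be a smooth, bounded, positive function on $(0,\infty)$ with $x\chi'(x)\le\chi(x)$. For $\alpha\in[1,2]$, let $X^\alpha$ solve
\[dX=\frac{a-\alpha\chi(X)}X\,dt-dB,\qquad X_0=1,\]
and let $X^0$ be the uncontrolled orbit. For fixed $\alpha$, the intrinsic time of $X^\alpha$ almost surely runs over $[0,\infty)$, and It\^o's formula gives
\[dJ=\big(\mu-\alpha\chi(X)\big)\,ds+dW,\qquad\mu=2a-\tfrac12.\]
Here $W$, defined by $dW=-dB/X$, is a Brownian motion in intrinsic time, and $X=e^{J-as}$. Put
\[S_s=e^{-J_s}\int_0^s\chi(X_r)e^{J_r}\,dr,\qquad\Sigma_s=\int_0^sS_r\,dr.\]

The $x$-derivative of the drift $(a-\alpha\chi(x))/x$ is at least $-a/x^2$. Variation of constants therefore shows that, at a fixed real time before the lifetime of $X^\alpha$,
\begin{equation}\label{sens}
-\partial_\alpha\log X^\alpha\ge S,\qquad\partial_\alpha\sigma^\alpha\ge2\Sigma,\qquad X^0\ge(1+S)X^\alpha,
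\end{equation}
where $S$ and $\Sigma$ are evaluated at $s=\sigma^\alpha_t$. For the last inequality, note that $D=X^0-X^\alpha$ satisfies $\dot D\ge-aD/(X^\alpha)^2+\chi(X^\alpha)/X^\alpha$.

Let $\theta$ be a bounded predictable functional of $J$ that vanishes after a deterministic intrinsic time $\Lambda$. Put
\[M_s=\exp\Big(\int_0^s\theta\,dW-\frac12\int_0^s\theta^2\,dr\Big),\qquad
\cA_s=\int_0^s\theta_r^2\,M_r\,\frac{(1+r)^2}{1+\Sigma_r}\,dr.\]
Under the tilted law $\tilde\PP_\alpha=M_\Lambda\cdot\PP$, the height $J^\alpha$ has the additional drift $\theta$, and $\tilde W=W-\int\theta\,ds$ is a Brownian motion. The next lemma says that tilted behavior occurs under $\PP$, for some $\alpha$, provided that $M$ is small compared with the sensitivity $\Sigma$.

\begin{lem}\label{second}
Let $\mathcal G$ be a Borel set of paths on $[0,\Lambda]$. Suppose that
$\tilde\PP_\alpha(J^\alpha\in\mathcal G,\ \cA_\Lambda\le A)\ge1-\delta$ for every $\alpha\in[1,2]$. Then, with $\PP$-probability at least $(1-\delta)^2/(1+2A)$, there is $\alpha\in[1,2]$ with $J^\alpha\in\mathcal G$.
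\end{lem}
\begin{proof}
For each $\alpha$ let $\tau=\Lambda\wedge\inf\{s:\cA_s>A\}$, and put $\mathcal N=\int_1^2M^\alpha_\tau\,d\alpha$. Let $\mathcal J_t$ be the set of $\alpha$ that are alive at real time $t$ and satisfy $\sigma_t^\alpha<\tau$. By the stochastic Fubini theorem,
\[\mathcal N=1-\int_0^\infty\Big(\int_{\mathcal J_t}\frac{\theta M}X\,d\alpha\Big)\,dB_t.\]
The parameters that are alive at time $t$ form an interval. So the second inequality in \eqref{sens} gives
\[\int_{\mathcal J_t}\frac{1+\Sigma}{(1+\sigma)^2}\,d\alpha\le1+\frac12\int_0^\infty\frac{d\sigma}{(1+\sigma)^2}\le2.\]
By the Cauchy--Schwarz inequality and the relation $ds=dt/X^2$,
\[\operatorname{Var}\mathcal N\le2\int_1^2\E\int_0^\tau\theta^2M^2\frac{(1+s)^2}{1+\Sigma}\,ds\,d\alpha
=2\int_1^2\tilde\E_\alpha[\cA_\tau]\,d\alpha\le2A.\]
Let $E$ be the event that $\{\alpha:J^\alpha\in\mathcal G\}$ has positive Lebesgue measure. The assumption gives $\E[\mathcal N1_E]\ge1-\delta$. Hence $(1-\delta)^2\le\PP(E)\,\E\mathcal N^2\le\PP(E)(1+2A)$.
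\end{proof}

We will apply the lemma repeatedly, so we need to choose $\alpha$ at a stopping time. A \emph{task} is an open set of paths of finite length. Here two paths are close if their lengths are close and their extensions by constants are uniformly close. The pair $(\alpha,s)$ \emph{completes} the task if $J^\alpha|_{[0,s]}$ belongs to it.

Solutions depend continuously on $\alpha$. So if some pair completes a task, then some rational pair does. Up to an arbitrarily small loss of probability, finitely many fixed rational pairs suffice. Among these we adopt the first one to complete the task in real time. This happens at a stopping time, after which the increments of $B$ are independent of the past and of our choice.

\section{Conclusion of the proof of Theorem~\ref{main}}\label{constr}

We build the orbit required by Lemma~\ref{cert} in stages. Heights are now defined up to an additive constant, fixed once and for all.

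\begin{prop}\label{stage}
There is $\rho>1$ such that the following holds, with $H_n=\rho^n$, for all large $n$. Suppose that at a stopping time the height is within $2$ of $H_n$. With conditional probability at least $1-e^{-cn}$, the orbit can be continued up to a later stopping time, using a nonnegative control known at that time, so that the new piece has the following properties.
\begin{enumerate}[(a)]
\item Its intrinsic length is between $1$ and $H_n^4$, and its energy is at most $Cn^{-2}$.
\item Its height goes below $-n$, and is at most $n^2/4$ during an intrinsic time less than $3n^{-2}$.
\item Its final height is within $2$ of $H_{n+1}$.
\item If $a=1/2$, then $\log X$ never exceeds its initial value by more than $n^{17}$, and ends at least $H_n/8$ below it.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H=H_n$ and $b=n^2$. Whenever we apply Lemma~\ref{second}, we rescale so that $X=1$ and $J=0$ at the start. The actual height is then $J+j$, where $j$ is known. We round $j$ to an integer, so that only countably many tasks occur. The inequalities below leave room for the rounding.

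A \emph{spike} consists of taking $\theta=-2b^2$ for an intrinsic time $1/b$, and then $\theta=2b^2$ for an intrinsic time $1/b$. Suppose that a spike starts at height $b$ and that $\tilde W$ varies by $O(n)$ during it. Then the height goes down to $-b+O(n)$ and comes back to $b+O(n)$, while $\log M$ increases by at most $O(b^3)$.

\medskip\noindent\emph{Case 1: $a\le1/4$.}
Here $\mu\le0$. Choose $1<\rho<1+4a$, and take $\chi\equiv H^{-5}$ and $\Lambda=H^4$. We let $\theta=0$ until the height reaches $b$. We then make a spike, take $\theta=1$ until the height reaches $\rho H$, and take $\theta=0$ afterwards.

Fix a small $\delta>0$. With $\tilde\PP_\alpha$-probability at least $1-e^{-cn}$, the following three events occur:
\begin{itemize}
\item the first phase lasts at most $H^4/2$ (it fails to do so with probability $O(1/H)$, as the drift is negative);
\item $\tilde W$ varies by at most $n$ on every subinterval of $[0,\Lambda]$ of length one;
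\item a time $u$ after the end of the spike, $\tilde W$ has moved by at most $n+\delta u$, for all $u$ up to the horizon $\Lambda$.
\end{itemize}
We work on these events. In the last phase the drift of $J$ is $2a+\frac12-o(1)$. So the height stays above $b-O(n)$, and the phase lasts at most $(\rho H+O(b))/(2a+\frac12-2\delta)$. During it $d\log M=d\tilde W+ds/2$. Since $\rho<1+4a$, for small $\delta$ we have throughout
\[\log M\le\rho H\,\frac{\frac12+\delta}{2a+\frac12-2\delta}+O(b^3)\le(1-c)H.\]
The first phase lasts more than two units of time. Keeping only its first and last units in the double integral that defines $\Sigma$, we find that $\Sigma\ge H^{-5}e^{H-O(b)}$ at its end. As $\theta$ vanishes until then, $\cA_\Lambda\le e^{-cH}$.

The path satisfies (a), (b) and (c) with room to spare, its energy being at most $2H^{-10}H^4$. These conditions, written with strict inequalities, define a task. Lemma~\ref{second} shows that it is completed with probability at least $1-e^{-cn}$.

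\medskip\noindent\emph{Case 2: $1/4<a\le1/2$.}
Here $\nu=2\mu\in(0,1]$, and the height drifts upwards. Take $\rho=2$. We first describe one \emph{trial}, started at a height $j\in[H/2,2H]$. Take $\Lambda=H^2$ and
\[\chi(x)=n^{-1}(1+\log^2x)^{-1/3}.\]
We let $\theta=-\nu$ until the height reaches $b$, then make a spike, and then stop. For a suitable $K_0=K_0(a)$, with $\tilde\PP_\alpha$-probability at least $1/2$ we have
\[|\tilde W_s|\le K_0+\mu s/4,\qquad|\tilde W_s-\tilde W_r|\le K_0+\log(1+s)\]
for all $s\le\Lambda$ and $r\in[(s-1)_+,s]$. We work on this event.

During the descent, $-K_0-2\mu s\le J_s\le K_0-\mu s/2$. So the descent lasts a time comparable to $H$. Since $\log X=J-as$, the quantity $\chi(X_s)$ is comparable to $n^{-1}(1+s)^{-2/3}$. In particular the energy of the trial is at most $Cn^{-2}$. For $s\ge2$ in the descent,
\[S_s\ge\frac cn\,e^{-J_s},\qquad\Sigma_s\ge\frac{c\,e^{-J_s}}{n(1+s)}.\]
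On the other hand, since $\nu=2\mu$,
\[M_s=\exp\Big(-\nu J_s-\nu\alpha\int_0^s\chi(X_r)\,dr\Big)\le C\,e^{-J_s}\,e^{-cs^{1/3}/n}.\]
Here we used $\nu\le1$ and $J\le K_0$. Thus the descent contributes at most
\[Cn\int_0^\infty(1+s)^3e^{-cs^{1/3}/n}\,ds\le Cn^{13}\]
to $\cA_\Lambda$. The spike contributes at most $\exp(O(b^3)-cH^{1/3}/n)\le1$. The lower bound on $S$ also shows that $\int(1+S)^{-2}ds=O(\log n)$ over the whole trial.

Our task consists of the following conditions. The path has length in $(1,H^2)$, satisfies $\int\chi(X)^2ds<Cn^{-2}$ and (b), and ends at a height in $(b/2,2b)$. It has $\log X<n$ throughout and $\log X<-H/4$ at the end. Finally, $\int(1+S)^{-2}ds<n$. By Lemma~\ref{second}, the task is completed with probability at least $cn^{-13}$. By the last condition and the third inequality in \eqref{sens}, it is then completed before the intrinsic time of the uncontrolled orbit has advanced by $n$.

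Now follow the uncontrolled orbit, and start a trial at each of its intrinsic times $0,n,2n,\dots$, up to $n^{14}$ trials in all. The outcome of each trial is known before the next one starts. Except with probability $e^{-n}$, both $J$ and $\log X$ vary by less than $n^{16}$ during this period, so every trial starts at a height in $[H/2,2H]$. Hence some trial succeeds, except with probability $e^{-n}+(1-cn^{-13})^{n^{14}}$. We adopt the first one that does.

After it we use no control until the height reaches $H_{n+1}$. In this phase $J$ and $\log X$ are Brownian motions with drifts $\mu>0$ and $a-\frac12\le0$. Except with probability $e^{-cn}$, the phase lasts at most $CH$, the height stays above $b/4$, and $\log X$ rises by at most $n\sqrt H$. All of (a)--(d) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Start from $x>0$, declare the initial height to be $H_{n_0}$, and apply Proposition~\ref{stage} for $n=n_0,n_0+1,\dots$. With probability at least $1-\sum_{n\ge n_0}e^{-cn}$ every stage succeeds. We then have an orbit of $B+h$ with infinite intrinsic length, and $I(h)\le C/n_0$.

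Its real lifetime $T$ is finite. For $a<1/2$, it lies below the uncontrolled orbit, which is a Bessel process of dimension $1+2a<2$ and reaches $0$. For $a=1/2$, properties (a) and (d) give
\[T=\int X^2\,ds\le x^2\sum_{n\ge n_0}H_n^4\exp\Big(2n^{17}-\frac14\sum_{n_0\le k<n}H_k\Big)<\infty.\]
Having finite energy, $h$ extends continuously to time $T$, and we keep it constant afterwards. By (a) and (b), the height has lower limit $-\infty$, and
\[\int_0^\infty\min(1,e^{-J})\,ds\le\sum_n\big(3n^{-2}+H_n^4e^{-n^2/4}\big)<\infty.\]
By Lemma~\ref{cert}, the hulls of $B+h$ up to time $T$ are not generated by a curve.

The construction is scale invariant. Taking $x$ small therefore ensures that $T\le1$, with an arbitrarily small further loss of probability. Letting $n_0\to\infty$, we see that almost surely there are $h$ of arbitrarily small energy for which $B+h$ does not generate a curve. By the Cameron--Martin theorem, the same holds almost surely for $B+h_0$, for all $h_0$ in a countable dense subset of $\cH$.
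\end{proof}

\section{An informal discussion}\label{informal}

The remarks in this section are heuristic and are not used above. A large height $H$ means that the point $x$ is shielded from the tip: a macroscopic neighborhood of $x$ has relative size $e^{-H}$ in the uniformized picture. A perturbation of small energy then lets us choose among roughly $e^H$ different futures for this neighborhood. For $\kappa<8$, each of them brings the height back to $0$ with probability about $e^{-(8/\kappa-1)H}$. The number of choices wins when $\kappa>4$. At $\kappa=4$ the two factors balance, and a square-integrable control is enough to tip the balance. For $\kappa\ge8$ the return is free, and the choices pay for reaching an even greater height afterwards. Each return sends the tip across a fixed distance in a very short time, which is why no curve exists.

Several questions are left open. We have not tried to optimize the exponent $\beta$, and we do not know whether it can be taken equal to that of the unperturbed SLE. Our estimate concerns the tip, and we have not shown that the slit domains are H\"older domains. For $\kappa\ge4$, it would be interesting to find how much smoother than $\cH$ a class of perturbations must be in order to preserve the curve.

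\end{document}
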